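\documentclass[11pt, reqno]{amsproc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\av}[2]{\left\langle #1\right\rangle_{#2}}

\begin{document}

\title[Partial moduli of smoothness and the exact Ulyanov inequality]
{Partial moduli of smoothness, Jacobi weights,\\ and the exact Ulyanov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study functions on a product of $d\ge2$ lines, circles, and intervals with Jacobi weights.
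Given arbitrary majorants of the partial moduli of smoothness in $L_p$, we find the largest possible
partial moduli of smoothness in $L_q$, up to constants independent of the majorants.
All integer orders and all $1\le p<q\le\infty$ are covered.
This solves the anisotropic Ulyanov problem.
As applications, we obtain the sharp Ulyanov inequality for partial moduli, classical and Ditzian--Totik,
and limiting embeddings of Lipschitz and Sobolev classes with Jacobi weights.
\end{abstract}
\maketitle

\section{Introduction}

Moduli of smoothness of a periodic function in two different metrics are related by the inequality
\begin{equation}\label{ul}
\omega^k(f,t)_q\le C\left(\int_0^t\left(u^{-\sigma}\omega^{r}(f,u)_p\right)^{q}\frac{du}{u}\right)^{1/q},
\qquad \sigma=\frac1p-\frac1q,
\end{equation}
which for $r=k$ and $1\le p<q<\infty$ goes back to Ulyanov \cite{Ul}.
If $p>1$, the order $r$ can be raised to $k+\sigma$ (\cite{ST,Tr}); other exponents and orders are treated in \cite{KT}.
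Glazyrina and Tikhonov \cite{GT} carried this over to $[-1,1]$ with the Jacobi weight $(1-x)^\alpha(1+x)^\beta$, where
$\sigma=(2\alpha+2)\big(\frac1p-\frac1q\big)$. They reached the order $k+\sigma$ for the $K$-functionals of the Jacobi operator and,
with an additional term $O(t^k)$, the order $k+[\sigma]$ for the Ditzian--Totik moduli.

Behind these inequalities is the problem of Ulyanov: given a majorant of the modulus in $L_p$, how large can the modulus in $L_q$ be?
For the classical isotropic moduli it was solved by Kolyada \cite{K88} in the first order case; for higher orders see
Netrusov \cite{Ne} and Gol'dman \cite{Go}.

A function of $d$ variables, however, has $d$ partial moduli, and they may behave in unrelated ways.
The problem of finding sharp estimates of the partial moduli in $L_q$ in terms of the partial moduli in $L_p$
was raised by Kolyada; see the surveys \cite{K89,K07}.
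Several parts of the picture are known.
Power majorants below the saturation order are the subject of Nikol'skii's embedding theorem \cite{Ni}.
Embeddings into $L_q$ and into Lorentz spaces were studied in \cite{K85,Ne}.
Sharp embeddings into Besov spaces were proved in \cite{K93} for anisotropic Sobolev spaces, including the case $p=1$,
and in \cite{Pe} for anisotropic Lipschitz spaces.
For the Ditzian--Totik moduli on a cube, the isotropic inequality \eqref{ul} with $r=k$ is contained in \cite[Sec.~8]{DTi}.
(Mixed moduli lead to a different problem, see \cite{SJ}.)
As far as we know, the problem for general majorants has remained open, even for moduli of continuity on $\T^2$.

Here we solve it, simultaneously for the classical moduli and for the Ditzian--Totik moduli with Jacobi weights.
Some notation is needed to state the answer.

\medskip
Let $X=X_1\times\dots\times X_d$, $d\ge2$, and $\mu=\mu_1\times\dots\times\mu_d$, where each factor is of one of two kinds:
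\begin{itemize}
\item $X_i=\R$ or $X_i=\T=\R/2\pi\mathbb Z$, with Lebesgue measure; then we put $D_i=1$ and $\varphi=1$;
\item $X_i=[-1,1]$, $d\mu_i=(1-x)^{\alpha_i}(1+x)^{\beta_i}dx$, $\alpha_i\ge\beta_i\ge0$; then we put $D_i=2\alpha_i+2$ and $\varphi(x)=\sqrt{1-x^2}$.
\end{itemize}
The norm of $L_p=L_p(X,\mu)$ is $\|\cdot\|_p$, and $L_\infty$ means the space of bounded continuous functions.
When a direction $i$ is fixed, $x'$ stands for the remaining variables, $\mu'$ for their measure, and $f_{x'}$ for the section of $f$, a function on $X_i$.
The partial modulus of order $r$ is
$$
\omega_i^r(f,t)_p=\sup_{|h|\le t}\big\|\Delta^r_{he_i}f\big\|_p
\qquad\text{or}\qquad
\omega_i^r(f,t)_p=\big\|\,\omega^r_\varphi(f_{x'},t)_{p,(\alpha_i,\beta_i)}\big\|_{L_p(\mu')},
$$
according to the kind of $X_i$. Here $\omega^r_\varphi$ is the weighted Ditzian--Totik modulus
(\cite[Ch.~6]{DTo}, \cite[Sec.~4]{GT}), defined for small $t$ and extended as a constant; for $p=\infty$ it is unweighted.
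If $f\notin L_q$, its moduli in $L_q$ are taken to be infinite.

Fix orders $r_1,\dots,r_d\in\N$. By \emph{majorants} we mean continuous nondecreasing functions $\omega_1,\dots,\omega_d$ on $[0,1]$ such that
$\omega_i(0)=0$, $\omega_i(1)=1$, and $\omega_i(t)/t^{r_i}$ is nonincreasing. They define the class
$$
H_p^\omega=\big\{f:\ \|f\|_p\le1,\ \ \omega_i^{r_i}(f,t)_p\le\omega_i(t)\ \text{ for } 0<t\le1,\ i=1,\dots,d\big\}.
$$
Let $\omega_i^{-1}(y)=\min\{t:\omega_i(t)=y\}$. For $\nu\in\N_0=\{0,1,\dots\}$ set
$$
\delta_i(\nu)=\omega_i^{-1}(2^{-\nu}),\qquad
\sigma_i=D_i\Big(\frac1p-\frac1q\Big),\qquad
c_\nu=2^{-\nu}\prod_{i=1}^d\delta_i(\nu)^{-\sigma_i}.
$$
The sequence $S_i(\nu)=2^{-\nu}\delta_i(\nu)^{-r_i}$ is nondecreasing. Hence the nonempty sets
$$
\{\nu:\ 2^m\le S_i(\nu)<2^{m+1}\},\qquad m\in\N_0,
$$
form a partition of $\N_0$ into intervals, which we call \emph{$i$-blocks}.
A long $i$-block is a range of scales on which $\omega_i$ is saturated, that is, behaves like a multiple of $t^{r_i}$.

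These $d$ partitions generate an iterated norm. Let $q_1=q$ for $q<\infty$ and $q_1=1$ for $q=\infty$.
For $\tau\in(0,\infty)^d$ and $A\subset\{1,\dots,d\}$ put
\begin{equation}\label{qA}
\frac1{q_A}=\Big(\frac1{q_1}-\frac1p\sum_{i\in A}\frac{\tau_i}{r_i}\Big)_+ .
\end{equation}
For an interval $J\subset\N_0$ and a sequence $y$, we define $\|y\|_{J,\tau,A}$ by downward induction on $A$.
If $A=\{1,\dots,d\}$, it is the norm of $y$ in $\ell_{q_A}(J)$.
Otherwise we cut $J$, from left to right, into intervals $J_1,J_2,\dots$ as follows.
The piece $J_n$ begins at the first point not yet covered and is the longest such subinterval of $J$ that lies in one $i$-block for some $i\notin A$.
Let $i_n$ be the smallest such $i$. Then
$$
\|y\|_{J,\tau,A}=\Big\|\big(\|y\|_{J_n,\tau,A\cup\{i_n\}}\big)_n\Big\|_{\ell_{q_A}} .
$$
Finally, $\|y\|_{J,\tau}=\|y\|_{J,\tau,\varnothing}$, and this is $0$ for empty $J$.
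Thus the outer norm is that of $\ell_{q_1}$, and each direction that is saturated on a range of scales raises the exponent on that range.

\medskip
Our main theorem reads as follows; its counterpart for $q=\infty$ is Theorem~\ref{thInf}.

\begin{theorem}\label{thMain}
Let $d\ge2,$ $1\le p<q<\infty,$ $k\in\N,$ and $1\le l\le d$. For $0<t\le1$ put
$$
J_+=\{\nu:\ \delta_l(\nu)\le t\},\qquad J_-=\{\nu:\ \delta_l(\nu)>t\}.
$$
Then$,$ with $\sigma=(\sigma_1,\dots,\sigma_d),$
\begin{equation}\label{main}
\sup_{f\in H_p^\omega}\omega_l^k(f,t)_q\asymp
\big\|(c_\nu)\big\|_{J_+,\,\sigma}+t^k\big\|\big(c_\nu\,\delta_l(\nu)^{-k}\big)\big\|_{J_-,\,\sigma+ke_l}.
\end{equation}
Both sides may be infinite. The constants depend neither on $t$ nor on the majorants.
\end{theorem}

Throughout, $C$, $c$, and the constants in $\asymp$ depend only on $(X,\mu)$, the Lebesgue exponents, and the orders.

Two ideas that we use come from Kolyada's work \cite{K85,K93,K07}: the sides of a box should be chosen so as to balance the $d$ directions,
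and for $p=1$ one should look at the distribution of the norms of one-dimensional sections, a device that originates with Gagliardo.
We apply them to local polynomial approximation rather than to the rearrangement of $f$, and we find the balance by a fixed point argument.

\medskip
Section 2 contains the local estimates; the essential one is Lemma~\ref{leKey}.
In Section 3 we show that every function in $H_p^\omega$ is dominated, in all directions and at all scales at once,
by a sum of disjoint bumps from the same class (Theorem~\ref{thK}).
In Section 4 we deduce Theorem~\ref{thMain}, find the sharp anisotropic form of \eqref{ul} (Corollary~\ref{coUl}),
work out the case of power majorants, and treat the uniform norm.

\section{Inequalities for local polynomial approximation}

\subsection{Whitney-type inequalities}

For a function $g$ on $X_i$ and $1\le u\le\infty$ let
$$
K^r(g,t)_u=\inf\Big\{\|g-G\|_{L_u(\mu_i)}+t^r\|\varphi^rG^{(r)}\|_{L_u(\mu_i)}:\ G^{(r-1)}\in \mathrm{AC}_{\mathrm{loc}}\Big\},
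$$
and for a function $f$ on $X$ let
$$
K_i^r(f,t)_u=\big\|K^r(f_{x'},t)_u\big\|_{L_u(\mu')}.
$$
Both quantities are nondecreasing in $t$ and become nonincreasing after division by $t^r$.

\begin{theoA}\label{thA}
For $1\le u\le\infty,$ $f\in L_u,$ and $0<t\le1$ we have $\omega_i^r(f,t)_u\asymp K_i^r(f,t)_u$.
\end{theoA}

\noindent For an interval this is \cite[Theorem 6.1.1]{DTo} applied to each section.
For a line or a circle it follows by Fubini's theorem from the equivalence of $K^r(g,t)_u$ both to $\omega^r(g,t)_u$ and to the averaged modulus
$\big(t^{-1}\int_0^t\|\Delta_h^rg\|_u^u\,dh\big)^{1/u}$; see \cite[Ch.~6, Secs.~2 and 5]{DL}.

\medskip
Introduce on $X_i$ the coordinate $\vartheta$ by $x=\vartheta$ on $\R$ and $\T$, and by $x=\cos\vartheta$, $0\le\vartheta\le\pi$, on $[-1,1]$.
Put $\vartheta_j=2^{-j-2}\pi$, $j\in\N_0$. A \emph{cell of level $j$} is an interval $I=\{m\vartheta_j\le\vartheta\le(m+1)\vartheta_j\}$, $m\in\mathbb Z$.
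Let $|I|$ be its length in the variable $x$, and let $I^*$ be the union of $I$ and the adjacent cells of the same level.
Intersecting cells of equal or consecutive levels have comparable lengths and comparable measures. Also,
\begin{equation}\label{cells}
\mu_i(I)\ge c\,2^{-jD_i},\qquad \varphi\le C2^j|I|\quad\text{on } I.
\end{equation}
Denote by $E_r(g,I^*)_u$ the error of best approximation of $g$ in $L_u(I^*,\mu_i)$ by algebraic polynomials of degree less than $r$.

\begin{lemma}\label{le1}
For $1\le u\le\infty,$ with the usual modification for $u=\infty,$
$$
\Big(\sum_{I\text{ of level }j}E_r(g,I^*)_u^u\Big)^{1/u}\le CK^r(g,2^{-j})_u .
$$
\end{lemma}

\begin{proof}
The sets $I^*$ have bounded overlap, so it suffices to show that
$$
E_r(G,I^*)_u\le C2^{-jr}\|\varphi^rG^{(r)}\|_{L_u(I^*,\mu_i)}.
$$
If $I^*$ contains no endpoint of $X_i$, then $\varphi$ and the density of $\mu_i$ are comparable to constants on $I^*$, and $|I^*|\asymp2^{-j}\varphi$.
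In this case Taylor's formula gives the estimate.

Otherwise let $y\in[0,y_0]$ be the distance to the endpoint, so that $y_0\asymp4^{-j}$ and $\varphi\asymp\sqrt y$ on $I^*$.
Subtract from $G$ its Taylor polynomial at $y=y_0$. For $u<\infty$ apply $r$ times Hardy's inequality
$$
\int_0^{y_0}|F|^uy^a\,dy\le C\int_0^{y_0}|F'|^uy^{a+u}\,dy,\qquad F(y_0)=0,\quad a\ge0,
$$
and use $y^r\le C2^{-jr}\varphi^r$. For $u=\infty$ the Taylor remainder is at most
$C\|\varphi^rG^{(r)}\|_\infty\int_0^{y_0}y^{r/2-1}dy$.
\end{proof}

For $\jj=(j_1,\dots,j_d)\in\N_0^d$ let $\RR_\jj$ be the family of boxes $R=I_1\times\dots\times I_d$, where $I_i$ is a cell of level $j_i$.
Put $R^*=\prod I_i^*$ and $R_i^*=\prod_{m\ne i}I_m^*$. By \eqref{cells},
$$
\mu(R)\ge cV_\jj,\qquad\text{where}\quad V_\jj=\prod_{i=1}^d2^{-j_iD_i}.
$$
Let $\Pi$ be the space of polynomials of degree less than $r_i$ in $x_i$ for each $i$, and let $\av{g}{E}$ be the mean value of $g$ over $E$.
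When a cell is mapped affinely onto $[0,1]$, the normalized density of $\mu_i$ becomes comparable to $1$, $y^{\alpha_i}$, or $y^{\beta_i}$. Therefore
\begin{equation}\label{poly}
\max_{R^*}|P|\le C\av{|P|^{p/2}}{R}^{2/p},\qquad P\in\Pi.
\end{equation}
We measure the oscillation of $f\in L_p$ with the exponent $p/2$:
$$
o(R)=\min_{P\in\Pi}\av{|f-P|^{p/2}}{R^*}^{2/p}.
$$
It is important that this exponent is less than $p$, even when $p=1$.
For a cell $I\subset X_i$ write $e_I(x')=E_{r_i}(f_{x'},I^*)_p^p$.
The next lemma is a form of the anisotropic Whitney inequality; since $p/2$ may be less than $1$, we include a proof.

\begin{lemma}\label{le2}
For $R=I_1\times\dots\times I_d\in\RR_\jj$ we have
$$
o(R)^p\le C\sum_{i=1}^d\frac1{\mu_i(I_i)}\av{e_{I_i}^{1/2}}{R_i^*}^2 .
$$
\end{lemma}

\begin{proof}
In the middle third of $I_i^*$ take $r_i$ intervals whose lengths and mutual distances are comparable to $|I_i^*|$.
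Their measures are comparable to $\mu_i(I_i^*)$. In each of them choose a random node, distributed according to $\mu_i$, all nodes being independent.
Let $L_i$ be the Lagrange interpolation in $x_i$ at these nodes. The fundamental polynomials are uniformly bounded on $I_i^*$, so for any Borel function $g$ on $I_i^*$,
\begin{equation}\label{lagr}
\mathbb E\av{|L_ig|^{p/2}}{I_i^*}\le C\av{|g|^{p/2}}{I_i^*}.
\end{equation}
Since $L_i$ reproduces polynomials of degree less than $r_i$, estimate \eqref{lagr} and the Cauchy--Schwarz inequality give, for almost every $x'$,
$$
\mathbb E\av{|f_{x'}-L_if_{x'}|^{p/2}}{I_i^*}\le C\big(e_{I_i}(x')/\mu_i(I_i)\big)^{1/2}.
$$
Now $L_1\cdots L_df\in\Pi$ and
$f-L_1\cdots L_df=\sum_{i}L_1\cdots L_{i-1}(f-L_if)$.
Taking expectations and removing $L_1,\dots,L_{i-1}$ one at a time by \eqref{lagr}, we obtain the lemma.
\end{proof}

\subsection{Inequalities between different metrics}

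From now on $1\le p<q\le\infty$. We fix
$$
q_0=\min\{2p,(p+q)/2\},\qquad \gamma=q_0/p>1 .
$$
For a function $H\ge0$ on a measure space and $s>0$ put
$$
N_s(H)=\inf\big\{s^{-1}\|H^0\|_{1/2}+s^{1-1/\gamma}\|H^1\|_\gamma:\ H=H^0+H^1,\ \ H^0,H^1\ge0\big\}.
$$
Informally, this is the part of the integral of $H$ that is carried by level sets of measure about $s$. Clearly,
\begin{equation}\label{slow}
N_{s}(H)\le\max\{s/s',\,s'/s\}\,N_{s'}(H).
\end{equation}
We need two standard facts on real interpolation of Lebesgue spaces; see \cite[Theorem 5.2.1 and Secs.~3.2, 3.3]{BL}.
The first is the $K$-method for the pair $(L_{1/2},L_\gamma)$, and the second is the $J$-method for the pair $(L_{u_0},L_\infty)$.

\begin{theoA}\label{thB}
{\rm (i)} $\displaystyle\int_0^\infty N_s(H)\,\frac{ds}s\le C_\gamma\|H\|_1$.

{\rm (ii)} Let $1\le u_0<u<\infty$ and $0<V_{n+1}\le V_n/2$. If $\|g_n\|_\infty\le A_n$ and $\|g_n\|_{u_0}\le A_nV_n^{1/u_0},$ then
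$$
\Big\|\sum_n|g_n|\Big\|_u\le C\Big(\sum_nA_n^uV_n\Big)^{1/u}.
$$
\end{theoA}

The concentration of $f$ on boxes of shape $\jj$ is measured by
$$
M_\jj=V_\jj^{1/p-1/q_0}\Big(\sum_{R\in\RR_\jj}\mu(R)\,o(R)^{q_0}\Big)^{1/q_0}.
$$
The bound $\mu(R)\ge cV_\jj$, the Cauchy--Schwarz inequality, and Lemmas~\ref{le1} and~\ref{le2} give
\begin{equation}\label{triv}
M_\jj^p\le C\sum_{R\in\RR_\jj}\mu(R)\,o(R)^p\le C\sum_{i=1}^dK_i^{r_i}(f,2^{-j_i})_p^p\le C\|f\|_p^p .
\end{equation}
Each term $K_i^{r_i}(f,2^{-j_i})_p^p$ is an integral over all sections in direction $i$.
The next lemma shows that $M_\jj$ feels only the part of this integral that matches the cross-section of the boxes.

\begin{lemma}\label{leKey}
Suppose that $K^{r_i}(f_{x'},2^{-j_i})_p^p\le H_i(x')$ for $i=1,\dots,d$. Then
$$
M_\jj^p\le C\sum_{i=1}^dN_{s_i}(H_i),\qquad s_i=\prod_{m\ne i}2^{-j_mD_m}.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{le2}, it is enough to prove for each fixed $i$ that
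$$
\Sigma:=\sum_{R'}\sum_I\mu'(R')\,\mu_i(I)^{1-\gamma}z_{I,R'}^\gamma\le CV_\jj^{1-\gamma}N_{s_i}(H_i)^\gamma,
\qquad z_{I,R'}=\av{e_I^{1/2}}{R'^*}^2 .
$$
Here the boxes of $\RR_\jj$ are written as $I\times R'$ with $I\subset X_i$.
The reverse Minkowski inequality in $L_{1/2}$ and Lemma~\ref{le1} yield
$$
\sum_Iz_{I,R'}\le\av{\Big(\sum_Ie_I\Big)^{1/2}}{R'^*}^2\le C\av{H_i^{1/2}}{R'^*}^2 .
$$
Since $\gamma>1$, it follows from \eqref{cells} that
$$
\Sigma\le C\big(2^{-j_iD_i}\big)^{1-\gamma}\sum_{R'}\mu'(R')\av{H_i^{1/2}}{R'^*}^{2\gamma}.
$$
Let $H_i=H^0+H^1$. By Jensen's inequality and bounded overlap, $H^1$ contributes at most $C\|H^1\|_\gamma^\gamma$ to the last sum.
As $\mu'(R')\ge cs_i$, the contribution of $H^0$ is at most
$$
C\sum_{R'}\mu'(R')^{1-2\gamma}\Big(\int_{R'^*}(H^0)^{1/2}d\mu'\Big)^{2\gamma}\le Cs_i^{1-2\gamma}\|H^0\|_{1/2}^\gamma .
$$
So the sum is at most $Cs_i^{1-\gamma}N_{s_i}(H_i)^\gamma$. It remains to note that $2^{-j_iD_i}s_i=V_\jj$.
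\end{proof}

We now glue the local approximants together. For each level choose on $X_i$ a smooth nonnegative partition of unity $\{\chi_I\}$
with $\operatorname{supp}\chi_I\subset I^*$ and $|\chi_I^{(m)}|\le C_m|I|^{-m}$.
Let $\chi_R$ be the tensor products of these functions, let $P_R\in\Pi$ realize $o(R)$, and put
$$
f_\jj=\sum_{R\in\RR_\jj}\chi_RP_R .
$$

\begin{lemma}\label{leGlue}
If $\min_ij_i\to\infty,$ then $f_\jj\to f$ locally in $L_{p/2}$. If $\jj'=\jj+e_i$ and $g=f_{\jj'}-f_\jj,$ then for all $l$ and $k,$
\begin{equation}\label{glue}
\|g\|_u+2^{-j_lk}\big\|\varphi(x_l)^k\partial_l^kg\big\|_u\le CV_{\jj'}^{1/u-1/p}(M_\jj+M_{\jj'}),\qquad u=q_0,\ \infty.
\end{equation}
For $g=f_{\mathbf 0}$ and $\jj=\mathbf 0$ the left-hand side of \eqref{glue} is at most $C\|f\|_p$.
\end{lemma}

\begin{proof}
For a compact set $F$, the integral of $|f-f_\jj|^{p/2}$ over $F$ is at most $C\sum\mu(R)o(R)^{p/2}$, the sum being over those $R$ for which $R^*$ meets $F$.
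This tends to zero by the Cauchy--Schwarz inequality and \eqref{triv}, because $K_i^{r_i}(f,t)_p\to0$ as $t\to0$.

Fix $Q=I_1\times\dots\times I_d\in\RR_{\jj'}$. If $R\in\RR_\jj\cup\RR_{\jj'}$ and $\chi_R$ does not vanish identically on $Q$, then $Q\subset R^*$ and $\mu(R^*)\le C\mu(Q)$.
There are boundedly many such $R$, and \eqref{poly} gives $\max_Q|P_R-P_Q|\le C(o(R)+o(Q))$.
In the formula for $g$ we may replace every $P_R$ by $P_R-P_Q$. The Leibniz rule and Markov's inequality then show that
\begin{equation}\label{point}
|\partial_l^mg|\le C|I_l|^{-m}\max\{o(R):\ R\in\RR_\jj\cup\RR_{\jj'},\ Q\subset R^*\}\quad\text{on }Q
\end{equation}
for $0\le m\le k$. Together with \eqref{cells}, this gives \eqref{glue} for $u=q_0$. For $u=\infty$ we use in addition
\begin{equation}\label{osup}
o(R)\le\mu(R)^{-1/q_0}V_\jj^{1/q_0-1/p}M_\jj,\qquad R\in\RR_\jj .
\end{equation}
The last assertion follows in the same way from $\max_{R^*}|P_R|\le C\|f\|_{L_p(R^*)}$, $R\in\RR_{\mathbf 0}$.
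\end{proof}

\section{Ulyanov-type inequalities for partial $K$-functionals}

A smooth bump of $L_p$-norm $2^{-\nu}$ on a box with sides $\delta_i(\nu)$ belongs to a fixed multiple of $H_p^\omega$.
The sum of these bumps need not, since the bumps from one $i$-block make comparable contributions to the $r_i$-th derivative in $x_i$.
They have to share this derivative, and we describe the shares by weights.

Let $\BB$ be the set of all families $b=(b_i(\nu))_{1\le i\le d,\ \nu\ge0}$ of nonnegative numbers such that
$$
\sum_{\nu\in B}b_i(\nu)\le1\qquad\text{for every $i$ and every $i$-block } B .
$$
With $b\in\BB$ we associate regularized weights and new sides
$$
\tilde b_i(\nu)=2^{-\nu/2}+\sum_{m=0}^{\nu}2^{(m-\nu)/2}b_i(m),\qquad
h_i(\nu)=\delta_i(\nu)\,\tilde b_i(\nu)^{-1/(r_ip)} .
$$
Summing geometric series and using $b_i(m)\le1$, we get
\begin{equation}\label{btilde}
\tilde b_i\ge b_i,\qquad \tilde b_i(0)\ge1,\qquad \tilde b_i(\nu+1)\ge2^{-1/2}\tilde b_i(\nu),\qquad \sum_{\nu\in B}\tilde b_i(\nu)\le C
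\end{equation}
for every $i$-block $B$. Since $S_i$ is nondecreasing, $\delta_i(\nu+1)\le2^{-1/r_i}\delta_i(\nu)$. Hence
\begin{equation}\label{hprop}
c\,\delta_i(\nu)\le h_i(\nu)\le1,\qquad h_i(\nu+1)\le2^{-1/(2r_i)}h_i(\nu).
\end{equation}
Summation block by block gives
\begin{equation}\label{energy}
\sum_{\nu\le n}\big(2^{-\nu}h_i(\nu)^{-r_i}\big)^p=\sum_{\nu\le n}\tilde b_i(\nu)S_i(\nu)^p\le CS_i(n)^p .
\end{equation}
If $\delta_i(\nu)\le t$, then $2^{-\nu}\le\omega_i(t)$; if $\delta_i(\nu)>t$, then $S_i(\nu)\le\omega_i(t)/t^{r_i}$. So \eqref{energy} implies
\begin{equation}\label{budget}
\sum_{\nu\ge0}\Big(2^{-\nu}\min\{1,t/h_i(\nu)\}^{r_i}\Big)^p\le C\omega_i(t)^p,\qquad 0<t\le1 .
\end{equation}
Finally, put
$$
T_\nu=2^{-\nu}\prod_{i=1}^dh_i(\nu)^{-\sigma_i},\qquad
U_l^k(b,t)=\Big(\sum_{\nu\ge0}\big(T_\nu\min\{1,t/h_l(\nu)\}^k\big)^{q_1}\Big)^{1/q_1},
$$
and define $\jj(\nu)\in\N_0^d$ by $h_i(\nu)/2<2^{-j_i(\nu)}\le h_i(\nu)$. By \eqref{hprop}, $j_i(\nu)$ is nondecreasing in $\nu$, and
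\begin{equation}\label{L}
j_i(\nu+L)>j_i(\nu),\qquad\text{where } L=2\max_m r_m .
\end{equation}

\begin{theorem}\label{thK}
Let $d\ge2$ and $1\le p<q<\infty$.

{\rm (i)} For every $f\in H_p^\omega$ there is $b\in\BB$ such that
$$
K_l^k(f,t)_q\le C\,U_l^k(b,t)\qquad\text{for all } l,\ k,\text{ and } 0<t\le1 .
$$
In particular$,$ $f\in L_q$ if $\sum_\nu T_\nu^q<\infty$.

{\rm (ii)} For every $b\in\BB$ there is $f\in H_p^\omega$ such that
$$
K_l^k(f,t)_q\ge c\,U_l^k(b,t)\qquad\text{for all } l,\ k,\text{ and } 0<t\le1 .
$$
In particular$,$ $f\notin L_q$ if $\sum_\nu T_\nu^q=\infty$.
\end{theorem}

The difficulty in (i) is a circularity. By Lemma~\ref{leKey}, the share needed in direction $i$ depends on the cross-section of the box,
and the cross-section depends on the shares in the other directions. The following lemma provides an equilibrium.

\begin{lemma}\label{leFix}
Let $d\ge2$. For every $f\in H_p^\omega$ there is $b\in\BB$ such that
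$$
M_\jj\le C2^{-\nu}\qquad\text{whenever}\quad \jj(\nu)\le\jj\le\jj(\nu+1)\ \text{ coordinatewise}.
$$
\end{lemma}

\begin{proof}
For an $i$-block $B=\{\nu:2^m\le S_i(\nu)<2^{m+1}\}$ put
$$
H_{i,B}(x')=\sup_{\nu\in B}\Big(2^{-m}\delta_i(\nu)^{-r_i}K^{r_i}\big(f_{x'},\delta_i(\nu)\big)_p\Big)^p .
$$
The expression under the supremum is nondecreasing in $\nu$. By Theorem~\ref{thA}, its integral is at most $C(2^{-m}S_i(\nu))^p\le C$.
Hence $\|H_{i,B}\|_1\le C$ by monotone convergence, and Theorem~\ref{thB}(i) gives a constant $C_0$ such that
\begin{equation}\label{C0}
\int_0^\infty N_s(H_{i,B})\,\frac{ds}s\le C_0\qquad\text{for all $i$ and $B$.}
\end{equation}

For $b\in\BB$ let $s_i(\nu)=\prod_{m\ne i}h_m(\nu)^{D_m}$. Since $d\ge2$, this product is not empty, and \eqref{hprop} gives
\begin{equation}\label{window}
s_i(\nu+1)\le2^{-1/L}s_i(\nu).
\end{equation}
Define a new family $\Phi(b)$ by
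$$
\Phi(b)_i(\nu)=\frac1{C_0}\int_{s_i(\nu+1)}^{s_i(\nu)}N_s(H_{i,B})\,\frac{ds}s,
$$
where $B$ is the $i$-block containing $\nu$.
For fixed $i$ the intervals of integration do not overlap, so $\Phi(b)\in\BB$ by \eqref{C0}.
The set $\BB$ is convex, and it is compact in the topology of coordinatewise convergence.
Each coordinate of $\Phi(b)$ is a continuous function of finitely many coordinates of $b$.
By the Schauder--Tychonoff theorem \cite[Theorem 5.28]{Ru}, there is $b\in\BB$ with $\Phi(b)=b$.

Take this $b$, let $\jj(\nu)\le\jj\le\jj(\nu+1)$, and let $B$ be the $i$-block containing $\nu$.
We have $2^{-j_i}\le h_i(\nu)$, $h_i(\nu)\ge c\delta_i(\nu)$, and $2^m\delta_i(\nu)^{r_i}\le2^{-\nu}$. Therefore
$$
K^{r_i}(f_{x'},2^{-j_i})_p^p\le C\Big(\frac{h_i(\nu)}{\delta_i(\nu)}\Big)^{r_ip}K^{r_i}\big(f_{x'},\delta_i(\nu)\big)_p^p
\le\frac{C2^{-\nu p}}{\tilde b_i(\nu)}\,H_{i,B}(x').
$$
The number $s_i$ from Lemma~\ref{leKey} lies in $[c\,s_i(\nu+1),s_i(\nu)]$.
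By \eqref{window}, the interval $[s_i(\nu+1),s_i(\nu)]$ contains a subinterval $[a,2^{1/L}a]$ with $a\asymp s_i$. So \eqref{slow} gives
$$
N_{s_i}(H_{i,B})\le C\,\Phi(b)_i(\nu)=Cb_i(\nu)\le C\tilde b_i(\nu).
$$
Now Lemma~\ref{leKey} yields $M_\jj^p\le C2^{-\nu p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thK}]
\underline{Part (i).} Take $b$ from Lemma~\ref{leFix} and put $\jj(-1)=\mathbf 0$.
Join the points $\jj(-1)\le\jj(0)\le\jj(1)\le\dots$ by a path $\jj^0=\mathbf 0,\jj^1,\jj^2,\dots$, each step of which increases one coordinate by one.
We say that $n\ge1$ belongs to the stage $\nu=\nu(n)$ if
$$
\jj(\nu-1)\le\jj^{n-1}\le\jj^n\le\jj(\nu),
$$
and we put $\nu(0)=0$. Write $V_n=V_{\jj^n}$, so that $V_{n+1}\le V_n/2$. Let
$$
g_0=f_{\mathbf 0},\qquad g_n=f_{\jj^n}-f_{\jj^{n-1}}\quad(n\ge1).
$$
By Lemma~\ref{leGlue} and Lemma~\ref{leFix} (or \eqref{triv} at the stage $0$),
\begin{equation}\label{gn}
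\|g_n\|_u+2^{-j_l^nk}\|\varphi^k\partial_l^kg_n\|_u\le C2^{-\nu(n)}V_n^{1/u-1/p},\qquad u=q_0,\ \infty.
\end{equation}
Consider the numbers
$$
w_n=2^{-\nu(n)}V_n^{1/q-1/p}\min\{1,2^{j_l^n}t\}^k .
$$
Within one stage they increase at least geometrically, and the last of them is comparable to $T_\nu\min\{1,t/h_l(\nu)\}^k$. Hence
\begin{equation}\label{wn}
\|(w_n)\|_{\ell_{q_1}}\le C\,U_l^k(b,t).
\end{equation}
We may assume that $\sum T_\nu^q<\infty$, since otherwise $U_l^k(b,t)=\infty$.
Then \eqref{gn}, \eqref{wn} with $t=1$, and Theorem~\ref{thB}(ii) show that $\sum|g_n|\in L_q$.
By \eqref{L} and Lemma~\ref{leGlue}, $\sum g_n=f$. Thus $f\in L_q$.

Call $n$ \emph{coarse} if $2^{-j_l^n}>t$ and \emph{fine} otherwise. There are finitely many coarse $n$, and
\begin{equation}\label{split}
K_l^k(f,t)_q\le\Big\|\sum_{n\text{ fine}}g_n\Big\|_q+t^k\Big\|\sum_{n\text{ coarse}}\varphi^k\partial_l^kg_n\Big\|_q .
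\end{equation}
By \eqref{gn} and Theorem~\ref{thB}(ii), both terms are at most $C\|(w_n)\|_{\ell_q}$. This and \eqref{wn} prove (i).

\medskip
\underline{Part (ii).} Fix a nonzero function $\psi\in C_c^\infty(0,1)$.
Let $\psi_{i,j}$ be its affine copy on the cell $I=\{\vartheta_j\le\vartheta\le2\vartheta_j\}$ of $X_i$.
On this cell $\varphi\asymp2^j|I|$, the density of $\mu_i$ is comparable to a constant, and $\mu_i(I)\asymp2^{-jD_i}$. For $1\le u\le\infty$ we have
\begin{equation}\label{bump}
K^k(\psi_{i,j},t)_u\asymp2^{-jD_i/u}\min\{1,2^jt\}^k .
\end{equation}
Indeed, the upper bound comes from the choices $G=0$ and $G=\psi_{i,j}$.
For $t=2^{-j}$ the lower bound follows from Lemma~\ref{le1}, since $\psi$ is not a polynomial.
It extends to all $t$ by the monotonicity properties of $K^k$.

Put
$$
F(x)=\sum_{\nu\in L\N_0}2^{-\nu}V_{\jj(\nu)}^{-1/p}\prod_{i=1}^d\psi_{i,j_i(\nu)}(x_i).
$$
By \eqref{L}, the supports of the terms have disjoint projections on every axis.
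Since $d\ge2$, each section of $F$ contains at most one bump. So \eqref{bump} gives, for $1\le u<\infty$,
$$
K_l^k(F,t)_u^u\asymp\sum_{\nu\in L\N_0}\Big(2^{-\nu}V_{\jj(\nu)}^{1/u-1/p}\min\{1,t/h_l(\nu)\}^k\Big)^u .
$$
Take first $u=p$ and $k=r_l$. As $\|F\|_p\le C$, estimate \eqref{budget} and Theorem~\ref{thA} show that $cF\in H_p^\omega$.
Now take $u=q$. Because $h_i(\nu)$ decreases in $\nu$, each term $T_\nu\min\{1,t/h_l(\nu)\}^k$ is at most $2^L$ times the term
indexed by the next multiple of $L$. Hence $K_l^k(F,t)_q\ge cU_l^k(b,t)$.
\end{proof}

\begin{remark}
(A). Theorem~\ref{thK} applies to an individual nonzero function $f\in L_p$.
Take $\omega_i(t)$ proportional to $K_i^{r_i}(f,t)_p+t^{r_i}\|f\|_p$. These are majorants, and $cf/\|f\|_p\in H_p^\omega$.

(B). The weights $b$ in part (i) do not depend on $l$, $k$, or $t$.
So any estimate that is monotone in the functions $\omega_l^k(f,\cdot)_q$, for instance an integral one, holds on $H_p^\omega$ up to constants
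if and only if it holds for the functions $U_l^k(b,\cdot)$, $b\in\BB$.
\end{remark}

\section{Ulyanov-type inequalities for partial moduli of smoothness}

\subsection{The exact estimate}

It remains to maximize over $\BB$. For $\tau\in(0,\infty)^d$ put $\lambda_i=\tau_i/(r_ip)$, and for a sequence $y\ge0$ and an interval $J\subset\N_0$ let
$$
W(J)=\sup_{b\in\BB}\Big\|\Big(y_\nu\prod_{i=1}^db_i(\nu)^{\lambda_i}\Big)_{\nu\in J}\Big\|_{\ell_{q_1}} .
$$

\begin{lemma}\label{leOpt}
We have $W(J)\asymp\|y\|_{J,\tau}$.
\end{lemma}

\begin{proof}
We prove by downward induction on $A$ that $W(J)\asymp\|y\|_{J,\tau,A}$ whenever $J$ lies in a single $i$-block for every $i\in A$.
Let $J_n$ be the pieces from the definition of the norm; for $A=\{1,\dots,d\}$ let them be the points of $J$.
Since $W(\{\nu\})=y_\nu$, in both cases it is enough to show that
\begin{equation}\label{rec}
W(J)\asymp\big\|\big(W(J_n)\big)_n\big\|_{\ell_{q_A}} .
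\end{equation}

Given $b\in\BB$ and $i\in A$, put $z_{i,n}=\sum_{\nu\in J_n}b_i(\nu)$. Then $\sum_nz_{i,n}\le1$.
By homogeneity, the $\ell_{q_1}$-norm over $J_n$ is at most $W(J_n)\prod_{i\in A}z_{i,n}^{\lambda_i}$.
H\"older's inequality and \eqref{qA} give the upper bound in \eqref{rec}.

For the lower bound, observe that if $i\notin A$, then an $i$-block $B$ meets at most two pieces.
Indeed, if it meets $J_n$ and $J_{n+1}$, then it contains the first point of $J_{n+1}$, and by construction $J_{n+1}$ reaches the end of $B\cap J$.
Choose any $b^{n}\in\BB$ and any $z_n\ge0$ with $\sum z_n\le1$. Define $b=0$ outside $J$, and on $J_n$ put
$$
b_i=z_nb_i^{n}\quad(i\in A),\qquad b_i=\tfrac12b_i^{n}\quad(i\notin A).
$$
By the observation, $b\in\BB$. Taking the supremum over the $b^n$, we get
$$
W(J)\ge c\,\big\|\big(W(J_n)z_n^{\lambda_A}\big)_n\big\|_{\ell_{q_1}},\qquad \lambda_A=\sum_{i\in A}\lambda_i .
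$$
The supremum of the last norm over $(z_n)$ equals the right-hand side of \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
By Theorems~\ref{thA} and~\ref{thK}, the left-hand side of \eqref{main} is comparable to $\sup_{b\in\BB}U_l^k(b,t)$.
With $\sigma'=\sigma+ke_l$ we have
\begin{equation}\label{mono}
T_\nu=c_\nu\prod_i\tilde b_i(\nu)^{\sigma_i/(r_ip)},\qquad
T_\nu h_l(\nu)^{-k}=c_\nu\delta_l(\nu)^{-k}\prod_i\tilde b_i(\nu)^{\sigma_i'/(r_ip)} .
\end{equation}
Estimate $\min\{1,t/h_l(\nu)\}$ by $1$ on $J_+$ and by $t/h_l(\nu)$ on $J_-$.
Since $\tilde b/C\in\BB$ by \eqref{btilde}, Lemma~\ref{leOpt} gives the upper bound in \eqref{main}.

For the lower bound we use $\tilde b\ge b$ and treat the two terms separately.
On $J_-$ we have $h_l(\nu)\ge c\delta_l(\nu)>ct$, so the minimum is comparable to $t/h_l(\nu)$ for every $b$.
Lemma~\ref{leOpt} then gives the second term of \eqref{main}.
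To get the first term, let $\nu_t=\min J_+$ and replace $b_l$ by $(b_l+\mathbf 1_{\{\nu_t\}})/2$.
The new family belongs to $\BB$, is at least $b/2$, and satisfies
\begin{equation}\label{spike}
h_l(\nu)\le h_l(\nu_t)\le2\delta_l(\nu_t)\le2t,\qquad\nu\in J_+ .
\end{equation}
So the minimum is at least $1/2$ on $J_+$, and Lemma~\ref{leOpt} applies again.
\end{proof}

The class $H_p^\omega$ is the unit ball of a Banach space. By the closed graph theorem, Theorem~\ref{thMain} therefore gives a necessary and sufficient condition
for the embedding of $H_p^\omega$ into any class $\{f\in L_q:\omega_l^{k_l}(f,t)_q=O(\eta_l(t)),\ 1\le l\le d\}$:
for each $l$, the right-hand side of \eqref{main} with $k=k_l$ must be $O(\eta_l(t))$.

We next determine when an inequality of the form \eqref{ul} holds for partial moduli.

\begin{corollary}\label{coUl}
Let $d\ge2$ and $1\le p<q<\infty$. The inequality
\begin{equation}\label{anul}
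\omega_l^k(f,t)_q\le C\left(\int_0^{\omega_l(t)}\Big(y\prod_{i=1}^d\big(\omega_i^{-1}(y)\big)^{-\sigma_i}\Big)^q\,\frac{dy}y\right)^{1/q}
\end{equation}
holds for all majorants$,$ all $f\in H_p^\omega,$ and all $0<t\le1$ if and only if
$$
\Lambda:=\frac k{r_l}+\sum_{i=1}^d\frac{\sigma_i}{r_i}\ge1 .
$$
\end{corollary}

\begin{proof}
Let $\Lambda\ge1$, and take $b$ from Theorem~\ref{thK}(i). If $J_-=\{0,\dots,n\}$, write
$$
T_\nu h_l(\nu)^{-k}=2^{\nu(\Lambda-1)}\prod_i\big(2^{-\nu}h_i(\nu)^{-r_i}\big)^{\sigma_i'/r_i}.
$$
Since $\Lambda/p\ge1/q$, H\"older's inequality and \eqref{energy} bound the part of $U_l^k(b,t)$ that comes from $J_-$ by
$$
Ct^k2^{n(\Lambda-1)}\prod_iS_i(n)^{\sigma_i'/r_i}=Ct^kc_n\delta_l(n)^{-k}\le Cc_n\le2Cc_{n+1}.
$$
Also $T_\nu\le Cc_\nu$. Hence $U_l^k(b,t)^q\le C\sum_{\nu\in J_+}c_\nu^q$.
Comparing $c_\nu$ with the integrand on $[2^{-\nu-1},2^{-\nu}]$, we obtain \eqref{anul}.

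If $\Lambda<1$, take $\omega_i(t)=t^{r_i}$. Then the right-hand side of \eqref{anul} is $o(t^k)$ as $t\to0$, whereas the supremum in \eqref{main} is at least $ct^k$.
\end{proof}

If all the orders equal $r$ and all the majorants coincide, then Fubini's theorem turns \eqref{anul} into an inequality of the form \eqref{ul}, with $\sum\sigma_i$ in place of $\sigma$.
The condition $\Lambda\ge1$ becomes $r\le k+\sum\sigma_i$. This is the critical order found in \cite{ST,Tr,GT} for $d=1$ and $p>1$.

\begin{corollary}\label{coPow}
Let $d\ge2,$ $1\le p<q<\infty,$ and $\omega_i(t)=t^{\rho_i}$ with $0<\rho_i\le r_i$. Put
$$
A=\{i:\ \rho_i=r_i\},\qquad \varkappa=1-\sum_{i=1}^d\frac{\sigma_i}{\rho_i}.
$$

{\rm (i)} $H_p^\omega\subset L_q$ if and only if either $\varkappa>0,$ or $\varkappa=0$ and $\sum_{i\in A}\sigma_i/r_i\ge p/q$.

{\rm (ii)} If $\varkappa>0,$ then$,$ with $\sigma'=\sigma+ke_l$ and constants that may depend on $\rho,$
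$$
\sup_{f\in H_p^\omega}\omega_l^k(f,t)_q\asymp
\begin{cases}
t^{\min\{k,\varkappa\rho_l\}},&\varkappa\rho_l\ne k,\\[1mm]
t^k\big(\log\frac2t\big)^{\left(\frac1q-\frac1p\sum_{i\in A}\sigma_i'/r_i\right)_+},&\varkappa\rho_l=k.
\end{cases}
$$

{\rm (iii)} If $\rho_i=r_i$ for all $i$ and $0<\varkappa r_l<k,$ then
$$
\int_0^1\big(t^{-\varkappa r_l}\omega_l^k(f,t)_q\big)^p\,\frac{dt}t\le C,\qquad f\in H_p^\omega .
$$
\end{corollary}

\begin{proof}
Here $\delta_i(\nu)=2^{-\nu/\rho_i}$ and $c_\nu=2^{-\nu\varkappa}$.
For $i\in A$ there is a single $i$-block. For $i\notin A$ the $i$-blocks have bounded length, so a constant weight $b_i$ is admissible.
By Lemma~\ref{leOpt} and H\"older's inequality, $\|\cdot\|_{J,\tau}$ is equivalent to the norm of $\ell_{q_A}(J)$.
Now (i) and (ii) follow from \eqref{main}.

For (iii), apply Theorem~\ref{thK}(i), replace the $\ell_q$-norm in $U_l^k$ by the larger $\ell_p$-norm, and integrate term by term.
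The integral is at most
$$
C\sum_\nu\big(T_\nu h_l(\nu)^{-\varkappa r_l}\big)^p=C\sum_\nu\tilde b_l(\nu)^{\varkappa}\prod_i\tilde b_i(\nu)^{\sigma_i/r_i}.
$$
The exponents add up to $1$, so this is bounded by H\"older's inequality and \eqref{btilde}.
\end{proof}

\begin{remark}
(A). Without weights, statements of the kind in Corollary~\ref{coPow} are known from \cite{K85,Ne,K93,Pe}; we claim them as new only with Jacobi weights.
In particular, (iii) contains the Sobolev--Besov embedding of \cite{K93}, with $p=1$ allowed.
On a single circle (iii) fails for $p=1$, as a step function shows. So the assumption $d\ge2$, used in \eqref{window}, cannot be dropped from Theorem~\ref{thK}.

(B). The exponents $q_A$ with proper subsets $A$ do occur.
Let $X=\T^2$, $p=1$, $q=2$, $k=l=1$, and $\omega_1(t)=\omega_2(t)=t^2$.
For $(r_1,r_2)=(3,3)$, $(3,2)$, and $(2,3)$, the supremum of $\omega_1^1(f,t)_2$ is of order
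$t\log^{1/2}\frac2t$, \ $t\log^{1/4}\frac2t$, and $t$, respectively.
\end{remark}

\subsection{The uniform norm}

For $q=\infty$ the answer depends on the kind of the factor $X_l$, and not only on the numbers $D_i$.

\begin{theorem}\label{thInf}
Let $d\ge2,$ $1\le p<\infty,$ and $q=\infty,$ so that $\sigma_i=D_i/p$ and $q_1=1$.
If $X_l$ is a line or a circle$,$ then \eqref{main} holds. If $X_l=[-1,1],$ then
$$
\sup_{f\in H_p^\omega}\omega_l^k(f,t)_\infty\asymp\big\|(c_\nu)\big\|_{J_+,\,\sigma}+t^k\max_{\nu\in J_-}c_\nu\,\delta_l(\nu)^{-k}.
$$
\end{theorem}

\begin{proof}
\underline{Step 1: upper bounds.} We keep the notation of the proof of Theorem~\ref{thK}(i); estimates \eqref{gn} and \eqref{wn} hold for $q=\infty$.
If $\|(c_\nu)\|_{J_+,\sigma}<\infty$, then $\sum T_\nu<\infty$ by \eqref{mono} and Lemma~\ref{leOpt}. So $\sum g_n$ converges uniformly and $f\in L_\infty$.
The triangle inequality in \eqref{split} gives $K_l^k(f,t)_\infty\le CU_l^k(b,t)$.
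As in the proof of Theorem~\ref{thMain}, this yields the upper bound in \eqref{main}.

Let $X_l=[-1,1]$. A fine $n$ belongs to a stage $\nu$ with $h_l(\nu)\le2t$, and hence with $\nu\ge\nu_t-C$.
Since $T_\nu\le2T_{\nu+1}$, the first term in \eqref{split} is at most $C\sum_{\nu\in J_+}T_\nu\le C\|(c_\nu)\|_{J_+,\sigma}$.

For the second term, fix $x$ and write $\phi=\varphi(x_l)$. A cell $I$ of level $j$ that contains $x_l$ satisfies
$$
\phi/|I|\le C2^j\min\{1,2^j\phi\},\qquad \mu_l(I)\ge c\,2^{-jD_l}(1+2^j\phi).
$$
Inserting these bounds in \eqref{point} and \eqref{osup}, we obtain for coarse $n$
$$
t^k\phi^k|\partial_l^kg_n(x)|\le Cw_n\min\big\{2^{j}\phi,\,(2^{j}\phi)^{-1}\big\}^{1/q_0},\qquad j=j_l^n .
$$
By \eqref{L}, the indices $n$ with a given value of $j_l^n$ belong to boundedly many stages, and $w_n$ grows geometrically within a stage.
Summing first over these $n$ and then over $j$, we bound the second term in \eqref{split} by
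$$
C\sup_nw_n\le C\sup_\nu c_\nu\min\{1,t/\delta_l(\nu)\}^k .
$$
As $c_\nu\le\|(c_m)\|_{J_+,\sigma}$ for $\nu\in J_+$, the upper bound follows.

\medskip
\underline{Step 2: test functions.} Choose smooth functions $\zeta_{i,j}$ on $X_i$ that equal $1$ for $|\vartheta|\le\vartheta_j/2$,
vanish for $|\vartheta|\ge\vartheta_j$, and satisfy $|\varphi^m\zeta_{i,j}^{(m)}|\le C_m2^{jm}$.
Let $b\in\BB$, let $E$ be a finite subset of one residue class modulo $L$, and put
$$
F(x)=\sum_{\nu\in E}T_\nu\prod_{i=1}^d\zeta_{i,j_i(\nu)}(x_i).
$$
The term with index $\nu$ has support of measure at most $CV_{\jj(\nu)}$, and $T_\nu\asymp2^{-\nu}V_{\jj(\nu)}^{-1/p}$.
Split the sum at $h_i(\nu)=t$ as in \eqref{split}, and apply Theorem~\ref{thB}(ii) with $u_0=1$, $u=p$ (or the triangle inequality if $p=1$).
By \eqref{budget} we get $cF\in H_p^\omega$.
This remains true if $X_l$ is a line or a circle and $\zeta_{l,j}(x_l)$ is replaced by $(2^jx_l)^k\zeta_{l,j}(x_l)$.
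Below, $G$ is the section of $F$ in direction $l$ on which $\vartheta=0$ in all other coordinates.

\medskip
\underline{Step 3: lower bounds.} Let $b$ satisfy \eqref{spike}, let $E\subset J_+$, and put $j=j_l(\nu_t)$, so that $2^{-j}\le2t$.
The function $G$ equals $\sum_ET_\nu$ at $\vartheta=0$ and vanishes on the cell $\{\vartheta_j\le\vartheta\le2\vartheta_j\}$.
A polynomial of degree less than $k$ that is small on this cell is also small at $\vartheta=0$. So Lemma~\ref{le1} gives
$$
\sum_{\nu\in E}T_\nu\le CK^k(G,2^{-j})_\infty\le CK_l^k(F,t)_\infty .
$$
Taking the supremum over $E$ and $b$ and using Lemma~\ref{leOpt}, we obtain the lower bound $c\|(c_\nu)\|_{J_+,\sigma}$.

Now let $E\subset J_-$, and let $X_l$ be a line or a circle. Use the modified function $F$.
Since $h_l(\nu)\ge ct$ on $J_-$, we have
$$
G(x)=x^k\sum_{\nu\in E}T_\nu2^{j_l(\nu)k}\qquad\text{for } |x|\le ct .
$$
Hence $\omega_l^k(F,t)_\infty\ge ct^k\sum_ET_\nu h_l(\nu)^{-k}$, and \eqref{mono} with Lemma~\ref{leOpt} gives the second term of \eqref{main}.

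Finally, let $X_l=[-1,1]$ and $\nu\in J_-$. Take $b_i=\mathbf 1_{\{\nu\}}$ for all $i$, so that $h_i(\nu)\asymp\delta_i(\nu)$.
By \eqref{bump} and \eqref{budget}, the single bump $cT_\nu\prod_i\psi_{i,j_i(\nu)}$ belongs to $H_p^\omega$,
and its modulus $\omega_l^k(\cdot,t)_\infty$ is comparable to $t^kc_\nu\delta_l(\nu)^{-k}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{DTi} Z.~Ditzian and S.~Tikhonov, Ul'yanov and Nikol'skii-type inequalities, \emph{J. Approx. Theory} \textbf{133} (2005), 100--133.

\bibitem{DTo} Z.~Ditzian and V.~Totik, \emph{Moduli of Smoothness}, Springer, 1987.

\bibitem{GT} P.~Glazyrina and S.~Tikhonov, Jacobi weights, fractional integration, and sharp Ulyanov inequalities, arXiv:1601.00814.

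\bibitem{Go} M.~L.~Gol'dman, A criterion for the embedding of different metrics for isotropic Besov spaces with arbitrary moduli of continuity, \emph{Trudy Mat. Inst. Steklov.} \textbf{201} (1992).

\bibitem{KT} Yu.~Kolomoitsev and S.~Tikhonov, Hardy--Littlewood and Ulyanov inequalities, \emph{Mem. Amer. Math. Soc.} \textbf{271} (2021); arXiv:1711.08163.

\bibitem{K85} V.~I.~Kolyada, On embedding of the classes $H_p^{\omega_1,\dots,\omega_\nu}$, \emph{Mat. Sb.} \textbf{127} (1985), 352--383.

\bibitem{K88} V.~I.~Kolyada, On relations between moduli of continuity in different metrics, \emph{Trudy Mat. Inst. Steklov.} \textbf{181} (1988), 117--136.

\bibitem{K89} V.~I.~Kolyada, Rearrangements of functions and embedding theorems, \emph{Russian Math. Surveys} \textbf{44} (1989), no.~5, 73--117.

\bibitem{K93} V.~I.~Kolyada, On an embedding of Sobolev spaces, \emph{Mat. Zametki} \textbf{54} (1993), no.~3, 48--71.

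\bibitem{K07} V.~I.~Kolyada, On embedding theorems, in: \emph{Nonlinear Analysis, Function Spaces and Applications}, Vol.~8, Prague, 2007, 35--94.

\bibitem{Ne} Yu.~V.~Netrusov, Embedding theorems for the spaces $H_p^{\omega,k}$ and $H_p^{s,\omega,k}$, \emph{Zap. Nauchn. Sem. LOMI} \textbf{159} (1987), 83--102.

\bibitem{Ni} S.~M.~Nikol'skii, \emph{Approximation of Functions of Several Variables and Imbedding Theorems}, Springer, 1975.

\bibitem{Pe} F.~J.~P\'erez, Embedding theorems for anisotropic Lipschitz spaces, \emph{Studia Math.} \textbf{168} (2005), 51--72.

\bibitem{Ru} W.~Rudin, \emph{Functional Analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem{SJ} B.~V.~Simonov and A.~A.~Jumabayeva, Ulyanov inequalities for the mixed moduli of smoothness in mixed metrics, arXiv:2303.16471.

\bibitem{ST} B.~Simonov and S.~Tikhonov, Sharp Ul'yanov-type inequalities using fractional smoothness, \emph{J. Approx. Theory} \textbf{162} (2010), 1654--1684.

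\bibitem{Tr} W.~Trebels, Inequalities for moduli of smoothness versus embeddings of function spaces, \emph{Arch. Math.} \textbf{94} (2010), 155--164.

\bibitem{Ul} P.~L.~Ul'yanov, Imbedding theorems and relations between best approximations (moduli of continuity) in different metrics, \emph{Mat. Sb.} \textbf{81} (1970), 104--131.

\end{thebibliography}

\end{document}
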